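# Limit to the thermodynamic anomaly of a damped quantum particle in an arbitrary potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the specific heat of an open quantum system is derived from the reduced partition function, it may turn negative. For the free damped particle, this anomaly is understood through the normal modes of particle and bath, which no longer exist once the potential is anharmonic. We prove that the specific heat is never smaller than $-k_\mathrm{B}/2$, for any confining potential, any bath of harmonic oscillators, any coupling strength and any temperature. The constant is optimal. The proof compares a change of temperature with a linear deformation of the bath coordinates, and it also covers nonlinear couplings and the spin-boson model. For Drude damping, the lowest specific heat attainable with any potential approaches $-k_\mathrm{B}/2$ like the inverse square root of the missing mass of bath oscillators, up to a logarithm.

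## 1 Introduction

If the coupling between a small quantum system (S) and its heat bath (B) cannot be neglected, the thermodynamic quantities of the system require a definition [1,2]. A common choice starts from the reduced partition function and leads to

$$
\mathcal Z=\frac{\mathcal Z_{\rm S+B}}{\mathcal Z_{\rm B}},\qquad 
C=k_\mathrm{B}\beta^2\frac{\partial^2\ln\mathcal Z}{\partial\beta^2}=C_{\rm S+B}-C_{\rm B},
\tag{1}
$$

with $\beta=1/k_\mathrm{B}T$. Being a difference, $C$ can be negative without signalling an instability.

This happens for a free particle of mass $M$ with Ohmic damping of strength $\gamma$ [3,4]. Ingold [5] traced the effect to a shift of the bath eigenfrequencies. His low-temperature result can be written as

$$
\frac{C}{k_\mathrm{B}}\simeq\frac{\pi}{3}\,\frac{M-\Delta\mathcal M}{M}\,\frac{k_\mathrm{B}T}{\hbar\gamma},
\tag{2}
$$

where $\Delta\mathcal M$ is the mass of the oscillators that the cutoff removes from a strictly Ohmic bath. Later work treated non-Ohmic baths and other cutoffs [6,7], as well as the harmonic oscillator [4,8], for which no negative values occur. For the free particle, the eigenfrequencies before and after coupling interlace, so that $C$ stays above $-k_\mathrm{B}/2$. This value can be approached both with a single bath oscillator [4] and with sub-Ohmic damping [6].

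All these results rely on a quadratic Hamiltonian. Even the box that gives the free particle a finite partition function is treated only approximately [2,3]. For a general potential, the obvious estimate $C\ge -C_{\rm B}$ is useless, because $C_{\rm B}$ grows with the size of the bath.

The closest general result is the gradient formula of Friedan and Konechny [9]. It gives $C\geq0$ for an impurity at the boundary of a conformally invariant bath, such as an Ohmic bath without cutoff. In the same setting, Kusuki recently bounded the impurity entropy from below [10]. Conformal invariance is essential there. Positivity fails already in (2), and the related monotonicity of the entropy fails in the sub-Ohmic spin-boson model [11]. To our knowledge, no lower bound on $C$ that is uniform in the potential and in the bath has been available.

Here we prove that

$$
C\ \ge\ -\tfrac12k_\mathrm{B}
\tag{3}
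$$

for every confining potential, every harmonic bath and every temperature, and that the constant cannot be improved. Equivalently, $\mathcal Z/\sqrt\beta$ is a log-convex function of $\beta$. No potential can therefore produce a deeper anomaly than the limiting one of the free particle.

Section 2 defines the model. In Section 3 we bound the energy fluctuations of the coupled system by two-point functions of the bath, whose properties are derived in Section 4. Section 5 combines these results into a strengthened form of (3). In Section 6 we show that the constant is optimal and that, for Drude damping, the missing mass controls how closely it can be approached. Section 7 contains the conclusions.

## 2 Confined particle coupled to harmonic oscillators

We consider the Hamiltonian [12]

$$
H=H_{\rm S}+\sum_{k=1}^N\left[\frac{p_k^2}{2m_k}+\frac{m_k\omega_k^2}{2}(x_k-q)^2\right],\qquad 
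H_{\rm S}=\frac{P^2}{2M}+V(Q).
\tag{4}
$$

The particle moves on an interval, possibly the whole line, with hard walls at any finite end. The potential is continuous and bounded from below, and $\operatorname{Tr}e^{-\beta H_{\rm S}}$ is finite for all $\beta>0$. The coupling $q=q(Q)$ may be any continuous function, the usual case being $q=Q$. The partition function $\mathcal Z_{\rm B}$ refers to the oscillators with $q=0$. We put $\hbar=k_\mathrm{B}=1$ and write $\kappa_k=m_k\omega_k^2$ for the spring constants. The spectral density of bath oscillators is

$$
J(\omega)=\frac\pi2\sum_k\kappa_k\omega_k\,\delta(\omega-\omega_k).
\tag{5}
$$

Integrating out the bath gives the standard representation [13,14]

$$
\mathcal Z=\int d\mu\;e^{-\mathcal S},\qquad 
\mathcal S=\frac\beta2\sum_{n=-\infty}^{\infty}D_n|q_n|^2,\qquad 
D_n=\sum_k\frac{\kappa_k\nu_n^2}{\nu_n^2+\omega_k^2}.
\tag{6}
$$

Here $\mu$ is the positive Feynman–Kac measure of $H_{\rm S}$ on closed paths. The $q_n$ are the Fourier coefficients of $q$ along the path at the frequencies $\nu_n=2\pi n/\beta$.

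It suffices to derive our bounds for finite $N$ and bounded $q$. A bound $C\ge-B(\beta)$ says that $\ln\mathcal Z$ plus a double integral of $B/\beta^2$ is convex. It therefore survives limits in which $\mathcal Z$ converges pointwise and $B$ converges locally uniformly. Since $e^{-\mathcal S}\le1$, dominated convergence provides such limits in two cases:

- An unbounded $q$ is approximated by $\max(-a,\min(q,a))$ with $a\to\infty$.
- A continuous spectral density with $\int d\omega\,J(\omega)/\omega<\infty$ is approximated by finite baths. The $D_n$ then converge boundedly, so that $\mathcal S$ converges for every path.

For continuous baths, inequalities for $C$ are meant in this sense of convexity. They hold pointwise wherever $C$ is continuous.

From now on the temperature is fixed and serves as the unit of energy, $\beta=1$. We use the abbreviations

$$
f_k=\frac{\omega_k/2}{\sinh(\omega_k/2)},\qquad t_k=\tanh\frac{\omega_k}{4},\qquad \sigma_k=1-t_k^2 ,
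\tag{7}
$$

so that $C_{\rm B}=\sum_kf_k^2$. From the definitions and $\sinh z\ge z$ one finds

$$
f_kt_k=\frac{\omega_k\sigma_k}{4},\qquad f_k\le\sqrt{\sigma_k},\qquad \frac{\omega_k}{4}\sqrt{\sigma_k}\le t_k .
\tag{8}
$$

In particular, $f_k/\sigma_k=(\omega_k/4)\coth(\omega_k/4)$ increases with $\omega_k$. Finally, we absorb a factor $e_k=\sqrt{m_k}$ into $x_k$. The potential energy of an oscillator then reads $\omega_k^2y_k^2/2$, with $y_k=x_k-e_kq$.

## 3 Energy fluctuations and deformations of the bath

The specific heat of the coupled system is the variance of $H$. We express it through the operator $\Psi=e^{-H/2}/\sqrt{\mathcal Z_{\rm S+B}}$ as

$$
C_{\rm S+B}=\big\|(H-\langle H\rangle)\Psi\big\|^2 ,
\tag{9}
$$

where the norm belongs to the scalar product $(A,B)=\operatorname{Tr}A^\dagger B$. The kernel $\Psi(Q,x;\tilde Q,\tilde x)$ is non-negative. Its square is the joint probability density of the coordinates at the imaginary times $0$ and $1/2$.

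We introduce $u_k=(x_k+\tilde x_k)/\sqrt2$, $v_k=(x_k-\tilde x_k)/\sqrt2$ and $w=(u,v)$. For a given path of the particle, the bath contributes the Gaussian kernel of driven oscillators, whose quadratic part does not depend on the path. Hence

$$
\Psi=e^{-w\cdot\Lambda w/2}\int d\mu'\,e^{\ell\cdot w},\qquad 
w\cdot\Lambda w=\sum_k\omega_k\big(t_ku_k^2+t_k^{-1}v_k^2\big).
\tag{10}
$$

The positive measure $\mu'$ lives on the paths from $\tilde Q$ to $Q$, and the vector $\ell$ depends on the path. The Hessian of the logarithm of the integral is the covariance matrix of $\ell$. With $\nabla$ acting on $w$, this yields the matrix inequality

$$
\nabla\nabla\ln\Psi\ \ge\ -\Lambda .
\tag{11}
$$

For bounded $q$ the vector $\ell$ is bounded, so that $\Psi$ and its derivatives with respect to $w$ have Gaussian decay. Moreover, quadratic bath operators are bounded relative to $H$. This justifies the partial integrations and trace manipulations below.

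For the bath alone, a change of temperature merely rescales $u_k$ and $v_k$, because $\partial\ln t_k/\partial\ln\beta=f_k$. We imitate this change in the coupled system by the vector field $\xi$ with components

$$
\xi_{u_k}=\frac{f_k}{2}\,(u_k-e_kR_u),\qquad \xi_{v_k}=-\frac{f_k}{2}\,v_k,\qquad R_u=\frac{R+\tilde R}{\sqrt2}.
\tag{12}
$$

The reference coordinate $R$ will be either a linear combination of the $x_k$ or the coupling $q$. Its purpose is to make $\xi$ insensitive to a common translation of particle and bath.

The generator $\mathcal L=\xi\cdot\nabla+\frac12(\nabla\cdot\xi)$ is real and antisymmetric, so that $(\Psi,\mathcal L\Psi)=0$. Expanding $\|(H-\langle H\rangle)\Psi+2\mathcal L\Psi\|^2\ge0$, we obtain

$$
C_{\rm S+B}\ge W-I,\qquad W=-4(H\Psi,\mathcal L\Psi),\qquad I=4\|\mathcal L\Psi\|^2 .
\tag{13}
$$

This is an inequality of the Cramér–Rao type. The connection between specific heat and Fisher information behind it is familiar from thermometry [15]. What makes (13) useful here is that $W$ and $I$ can both be controlled by two-point functions, with no reference to $V$.

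To evaluate $W$, we return to the original coordinates. There, (12) reads $\xi_{x_k}=\frac12f_k[\tilde x_k-\frac12e_k(R+\tilde R)]$, and $\xi_{\tilde x_k}$ follows by exchanging $x_k$ and $\tilde x_k$. With $\partial_k=\partial/\partial x_k$, the action of $\mathcal L$ takes the operator form

$$
\mathcal L\Psi=\sum_k\frac{f_k}{2}\big(\partial_k\Psi X_k-X_k\Psi\partial_k\big)+[a,\Psi],
\tag{14}
$$

where $X_k=x_k-e_kR/2$ and $a=-\frac18\sum_kf_ke_k(R\partial_k+\partial_kR)$. Since $H$ commutes with $\Psi$, the commutator does not contribute to $W$. By cyclicity of the trace, the $k$th remaining term gives $\frac12f_k\operatorname{Tr}(\Psi[H,\partial_k]\Psi X_k)$. With $[H,\partial_k]=-\omega_k^2y_k$, we arrive at

$$
W=\sum_kf_k\omega_k^2\,\big\langle y_k(\tfrac12)\,(2x_k-e_kR)(0)\big\rangle .
\tag{15}
$$

The arguments denote imaginary times.

For $I$, put $\chi=2\xi\cdot\nabla\ln\Psi+\nabla\cdot\xi$. Then $\nabla\cdot(\Psi^2\xi)=\Psi^2\chi$ and $I=\langle\chi^2\rangle=-\langle\xi\cdot\nabla\chi\rangle$. The Jacobian $A=\partial\xi/\partial w$ is constant, so that

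$$
I=-2\langle(A\xi)\cdot\nabla\ln\Psi\rangle-2\langle\xi\cdot(\nabla\nabla\ln\Psi)\xi\rangle .
$$

A further partial integration turns the first term into $\operatorname{tr}A^2$. Applying (11) to the second term, we find

$$
I\le\operatorname{tr}A^2+\frac12\sum_kf_k^2\omega_k\Big[t_k\big\langle(u_k-e_kR_u)^2\big\rangle+t_k^{-1}\langle v_k^2\rangle\Big].
\tag{16}
$$

## 4 Response of the bath oscillators

The correlations in (15) and (16) are determined by $G(\tau)=\langle q(\tau)q(0)\rangle$, whose Fourier coefficients we call $G_n$. We need the periodic kernels

$$
r_k(\tau)=f_k\cosh[\omega_k(\tau-\tfrac12)]\quad(0\le\tau\le1),\qquad r_{kn}=\frac{\omega_k^2}{\nu_n^2+\omega_k^2},
\tag{17}
$$

which have unit integral and Fourier coefficients $r_{kn}$. Given a closed path of the particle, the $x_k$ are independent Gaussian processes with mean $e_k\,r_k*q$ and covariance $r_k/\omega_k^2$. Here $*$ denotes convolution on the unit circle. Thus

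$$
\langle x_j(\tau)x_k(0)\rangle=\delta_{jk}\frac{r_k(\tau)}{\omega_k^2}+e_je_k\,(r_j*r_k*G)(\tau).
\tag{18}
$$

We refer to these two terms as the fluctuating and the driven part.

Although $G$ is unknown, it is constrained. For a Hermitian operator $F$, expansion in eigenstates of $H$ gives

$$
\langle F(\tau)F(0)\rangle=\frac1{\mathcal Z_{\rm S+B}}\sum_{a,b}|F_{ab}|^2e^{-(E_a+E_b)/2}\cosh[(E_a-E_b)(\tau-\tfrac12)].
\tag{19}
$$

This function is even and non-increasing on $[0,\frac12]$. Its Fourier coefficients are non-negative and non-increasing in $|n|$. These statements apply in particular to $G$.

They also apply to the total force $F=\sum_k\omega_k^2e_ky_k$, for which the Fourier coefficients are $\sum_k\kappa_kr_{kn}+D_n^2G_n$. Comparing with $n=0$ and using $D_n=\sum_k\kappa_k(1-r_{kn})$, we obtain

$$
D_nG_n\le1 .
\tag{20}
$$

This is an infrared bound of the kind known from quantum spin systems [16].

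The driven part enters (15) through

$$
\Phi_{jk}=(r_j*r_k*G-r_j*G)(\tfrac12)=\sum_n(-1)^{n+1}r_{jn}(1-r_{kn})G_n .
\tag{21}
$$

Indeed, $\omega_k^2\langle y_k(\frac12)x_j(0)\rangle=\delta_{jk}f_k+\omega_k^2e_je_k\Phi_{jk}$. We now establish three properties of these numbers.

Every even periodic function that is non-increasing on $[0,\frac12]$ is a constant plus a positive superposition of indicator functions of centred arcs. It follows that the convolution of two such functions is again of this type. Consequently,

$$
\psi_j(s)=(r_j*G)(\tfrac12+s)-(r_j*G)(\tfrac12)
$$

is even, non-negative and non-decreasing on $[0,\frac12]$. Therefore

$$
\Phi_{jk}=\int_{-1/2}^{1/2}ds\;r_k(s)\,\psi_j(s)\ \ge0 .
\tag{22}
$$

First, we compare different oscillators. If $\omega_k\le\omega_j$, then $r_k/f_k\le r_j/f_j$ pointwise, and $f_k/f_j\le\sigma_k/\sigma_j$ by the remark after (8). If $\omega_k>\omega_j$, the difference $r_k-r_j$ has zero integral. It changes sign once on $[0,\frac12]$, from positive to negative, so that its integral against $\psi_j$ is not positive. Hence

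$$
\Phi_{jk}\le\frac{\sigma_k}{\sigma_j}\,\Phi_{jj}\quad(\omega_k\le\omega_j),\qquad 
\Phi_{jk}\le\Phi_{jj}\quad(\omega_k>\omega_j).
\tag{23}
$$

Second, we consider $O_k=\sum_{n\ \rm odd}r_{kn}^2G_n$. Evaluating $r_k*r_k*G$ at $\tau=0$ and $\tau=\frac12$ gives

$$
2O_k=\int_{-1/2}^{1/2}ds\,\big[r_k(\tfrac12+s)-r_k(s)\big]\psi_k(s).
$$

The ratio of the largest to the smallest value of $r_k$ is $\cosh(\omega_k/2)=1+2t_k^2/\sigma_k$. With (22) it follows that

$$
O_k\le\frac{t_k^2}{\sigma_k}\,\Phi_{kk}.
\tag{24}
$$

Third, we sum (21) over $k$, drop the non-positive terms with even $n$, and use (20). This yields

$$
\sum_k\kappa_k\Phi_{jk}\le\sum_{n\ \rm odd}r_{jn}=\frac{r_j(0)-r_j(\frac12)}{2}=\frac{\omega_jt_j}{4}.
\tag{25}
$$

## 5 Lower bound on the specific heat

As the reference coordinate we now choose a weighted mean position of the bath oscillators,

$$
R=\sum_j\lambda_j\frac{x_j}{e_j},\qquad \lambda_j=\frac{\kappa_jf_j\sigma_j}{K},\qquad K=\sum_k\kappa_kf_k\sigma_k .
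\tag{26}
$$

Averages with the weights $\lambda_j$ are denoted by a bar, as in $\overline f=\sum_j\lambda_jf_j$. By (8), we may also write $\lambda_j=4m_j\omega_jt_jf_j^2/K$. With

$$
\Gamma=\sum_k\kappa_kf_k\Phi_{kk},\qquad \Xi=\sum_{j,k}\lambda_j\kappa_kf_k\Phi_{jk},
\tag{27}
$$

equation (15) becomes

$$
W=2C_{\rm B}-\overline{f^2}+2\Gamma-\Xi .
\tag{28}
$$

Next we evaluate (16). The Jacobian has the blocks $\frac12f_k(\delta_{kj}-e_k\lambda_j/e_j)$ and $-\frac12f_k\delta_{kj}$, so that

$$
\operatorname{tr}A^2=\tfrac12C_{\rm B}-\tfrac12\overline{f^2}+\tfrac14\big(\overline f\,\big)^2 .
\tag{29}
$$

The fluctuating parts of $u_k$ and $v_k$ have the variances $1/(2\omega_kt_k)$ and $t_k/(2\omega_k)$, respectively. Their contribution to the sum in (16) is

$$
\tfrac12C_{\rm B}-\tfrac12\overline{f^2}+\frac14\Big(\sum_km_k\omega_kt_kf_k^2\Big)\sum_j\frac{\lambda_j^2}{m_j\omega_jt_j}
=\tfrac12C_{\rm B}-\tfrac14\overline{f^2}.
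\tag{30}
$$

The driven part of $v_k$ contains only odd Fourier components and has the mean square $2m_kO_k$. By (8) and (24), it contributes

$$
\sum_k\kappa_kf_k\frac{\sigma_k}{4t_k^2}\,O_k\le\frac\Gamma4 .
\tag{31}
$$

The driven part of $u_k-e_kR_u$ contains only even Fourier components. With $\bar r_n=\sum_j\lambda_jr_{jn}$, it contributes

$$
\frac14\sum_{n\ \rm even}G_n\sum_k\kappa_kf_k\sigma_k\,(r_{kn}-\bar r_n)^2\le\frac14\sum_k\kappa_kf_k\sigma_kO_k\le\frac\Gamma4 .
\tag{32}
$$

The term $n=0$ vanishes because $r_{k0}=\bar r_0=1$. This cancellation is essential, since $G_0$ can be arbitrarily large. For the other terms, the sum over $k$ is $K$ times a variance, so that omitting $\bar r_n$ can only increase it. As $r_{kn}^2G_n$ is non-increasing in $|n|$, its sum over even $n\ne0$ is at most $O_k$. The last step in (32) uses (24) and $t_k<1$.

We insert (28)–(32) into (13). The extensive terms combine to exactly $C_{\rm B}$, and we are left with

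$$
C\ge-\tfrac14\overline{f^2}-\tfrac14\big(\overline f\,\big)^2+\tfrac32\Gamma-\Xi .
\tag{33}
$$

It remains to show that $\frac32\Gamma$ compensates most of $\Xi$. Put $s_{jk}=\sigma_k/\sigma_j$ and $z_+=\max(z,0)$. In both cases of (23) we have

$$
\Phi_{jk}\le\tfrac32s_{jk}\Phi_{jj}+\big(1-\tfrac32s_{jk}\big)_+\Phi_{jk}.
\tag{34}
$$

Since $\sum_k\kappa_kf_ks_{jk}=K/\sigma_j$, the first term contributes exactly $\frac32\Gamma$ to $\Xi$. For the second term, (8) gives

$$
f_k\big(1-\tfrac32s_{jk}\big)_+\le\sqrt{\sigma_j}\;\max_{s\ge0}\sqrt s\,\big(1-\tfrac32s\big)=\frac{2\sqrt2}{9}\sqrt{\sigma_j}\le\frac{\sqrt{\sigma_j}}{3}.
$$

Together with (22) and (25), this implies

$$
\Xi\le\frac32\Gamma+\frac1{12}\sum_j\lambda_j\,\omega_jt_j\sqrt{\sigma_j}.
\tag{35}
$$

The unknown function $G$ now drops out of (33). Using $(\overline f\,)^2\le\overline{f^2}$, we obtain

$$
C\ge-\sum_j\lambda_j\Big(\frac{f_j^2}{2}+\frac{\omega_jt_j\sqrt{\sigma_j}}{12}\Big).
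\tag{36}
$$

By (8), the bracket is at most $\frac12(1-t_j^2)+\frac13t_j^2$. Restoring the units, we reach our main result

$$
\frac{C}{k_\mathrm{B}}\ \ge\ -\frac12+\frac16\sum_j\lambda_j\tanh^2\frac{\hbar\beta\omega_j}{4},
\tag{37}
$$

which contains (3). The weights are non-negative, sum to one, and depend only on the bath and the temperature. For a continuous bath they become the normalized measure

$$
d\lambda\propto\frac{J(\omega)}{\omega}\,\frac{z}{\sinh z\,\cosh^3z}\,d\omega,\qquad z=\frac{\hbar\beta\omega}{4}.
\tag{38}
$$

Thus $C$ can be close to $-k_\mathrm{B}/2$ only if almost all of this weight lies at frequencies far below $k_\mathrm{B}T/\hbar$.

Apart from the existence of the partition function, the only property of $H_{\rm S}$ that we have used is a path representation with non-negative weights in a basis where $q$ is diagonal. The result therefore also holds for distinguishable interacting particles in any dimension. It holds as well for finite-level systems whose off-diagonal matrix elements in such a basis are real and non-positive, and in particular for the biased spin-boson model.

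Suppose finally that $d$ independent baths couple to $d$ operators which are all diagonal in that basis. We then take $\xi$ to be the sum of the fields (12) for the individual baths. The inequality (11) holds jointly, while (15) and (16) split into one term per bath. Each term is estimated as above, with the result $C\ge-d\,k_\mathrm{B}/2$.

## 6 The role of the missing mass

We now take $q=Q$, return to $\hbar=k_\mathrm{B}=1$, and ask how closely (3) can be approached. For a box of width $L$, the centre of the path in (6) can be integrated out,

$$
\mathcal Z_L=\sqrt{\frac{M}{2\pi\beta}}\;\mathbb E\big[(L-\max Q+\min Q)_+\,e^{-\mathcal S}\big].
\tag{39}
$$

The average runs over Brownian bridges. By dominated convergence, $\mathcal Z_L/L$ tends to the partition function per unit length of the free damped particle. According to Section 2, a constant lower bound on $C$ that holds in all boxes then also holds for the free particle.

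With $c(z)=[z/2\sinh(z/2)]^2$ denoting the specific heat of an oscillator, a free particle coupled to a single oscillator of mass $m$ and frequency $\omega$ has [4]

$$
C=\tfrac12+c\big(\beta\omega\sqrt{1+m/M}\,\big)-c(\beta\omega).
\tag{40}
$$

Letting first $m/M\to\infty$ and then $\beta\omega\to0$ gives $-\frac12$. The constant in (3) is therefore optimal. Independent copies of this example show the same for $d$ baths.

The example requires a light particle. To see that this is so for every potential, we repeat the calculation of Section 5 with $R=q$, again at $\beta=1$. The fluctuating parts now contribute $2C_{\rm B}$ to $W$. Together with $\operatorname{tr}A^2$, they contribute $C_{\rm B}$ to (16). The estimate (31) is unchanged. In $\Xi$ and on the left-hand side of (32), $\bar r_n$ is replaced by $1$. We obtain

$$
C\ge\frac74\Gamma-\sum_k\kappa_kf_k\Big[\sum_n(-1)^{n+1}(1-r_{kn})G_n+\frac{\sigma_k}{4}\sum_{n\ \rm even}(1-r_{kn})^2G_n\Big].
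\tag{41}
$$

The even terms in the bracket add up to a non-positive number, so that the bracket is at most $\sum_{n\ \rm odd}G_n$. The expansion (19) gives the sum-rule bound

$$
\nu_n^2G_n\le\langle[q,[H,q]]\rangle=\frac{\langle q'(Q)^2\rangle}{M}\le\frac1M ,
$$

which remains valid when $q=Q$ is truncated as in Section 2. Since $\sum_{n\ \rm odd}\nu_n^{-2}=1/16$ and $\Gamma\ge0$, we find for arbitrary $\beta$

$$
C\ge-\frac{\beta^2}{16M}\sum_k\kappa_k\,\frac{\beta\omega_k/2}{\sinh(\beta\omega_k/2)} .
\tag{42}
$$

In particular, every bath with $J(\omega)\le M\gamma\omega$ satisfies $C\ge-\pi\beta\gamma/16$, whatever the potential.

The bounds (37) and (42) complement each other. We combine them for the Drude model,

$$
J(\omega)=\frac{M\gamma\omega\,\omega_{\rm D}^2}{\omega^2+\omega_{\rm D}^2},
$$

for which the relative missing mass of Ref. [5] is $\alpha=\Delta\mathcal M/M=\gamma/\omega_{\rm D}$. Let $C_{\min}$ be the infimum of $C$ over all confining potentials and all temperatures. By scaling, it depends only on $\alpha$. We claim that there are numerical constants $c_1,c_2>0$ such that

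$$
\frac{c_1}{\sqrt\alpha}\ \le\ C_{\min}+\frac12\ \le\ \frac{c_2\ln\alpha}{\sqrt\alpha}\qquad(\alpha\ge2).
\tag{43}
$$

For the lower bound, we distinguish two temperature ranges. If $\beta\omega_{\rm D}\le2/\sqrt\alpha$, then (42) and $\sum_k\kappa_k=M\gamma\omega_{\rm D}$ give $C\ge-\frac14$.

Otherwise we use (37). The measure (38) is proportional to $g(z)\,dz/(z^2+b^2)$, with $g(z)=z/(\sinh z\cosh^3z)\le1$ and $b=\beta\omega_{\rm D}/4$. Increasing $b$ multiplies this measure by an increasing function of $z$, and so raises the mean of $\tanh^2z$. We may therefore replace $b$ by its lower limit $b_0=1/(2\sqrt\alpha)<1$. The normalization integral is at most $\pi/(2b_0)$, which leads to

$$
C+\frac12\ge\frac{1}{6\pi\sqrt\alpha}\int_0^\infty dz\,\frac{g(z)\tanh^2z}{z^2+1}.
\tag{44}
$$

This proves the lower bound in (43).

For the upper bound it suffices, by (39), to consider the free particle. Ingold [5] showed that its specific heat is the integral of $c(\beta\omega)$ over a change in the density of eigenmodes consisting of three Lorentzians. For $\alpha>\frac14$, his result can be written as

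$$
C=\mathbb E\,c\big(\beta\omega''+\tfrac12\beta\omega_{\rm D}Y\big)-\tfrac12\,\mathbb E\,c(\beta\omega_{\rm D}Y),\qquad 
\omega''=\omega_{\rm D}\sqrt{\alpha-\tfrac14},
\tag{45}
$$

where $Y$ has the density $1/[\pi(1+Y^2)]$. We choose the temperature such that $\beta\omega''=2\ln\alpha$. Splitting the first average at $|Y|=\omega''/\omega_{\rm D}$ bounds it by

$$
c(\ln\alpha)+\frac{2\omega_{\rm D}}{\pi\omega''}=O(\alpha^{-1/2}).
$$

For the second average we have

$$
1-\mathbb E\,c(\beta\omega_{\rm D}Y)\le\frac{\beta\omega_{\rm D}}{\pi}\int_{-\infty}^\infty dz\,\frac{1-c(z)}{z^2}=O(\alpha^{-1/2}\ln\alpha).
$$

This completes the proof of (43).

The missing mass thus keeps its significance beyond the free particle and beyond low temperatures. With Drude damping, no choice of potential brings the specific heat close to $-k_\mathrm{B}/2$ unless $\Delta\mathcal M\gg M$. When this condition holds, a wide box comes as close to the limit as any potential can, up to a logarithmic factor.

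## 7 Conclusions

Attaching a particle to a harmonic bath lowers the specific heat of the bath by at most $k_\mathrm{B}/2$. This holds for all confining potentials, coupling strengths and temperatures, and the constant is optimal. For the free particle, the limit follows from the interlacing of eigenfrequencies. We have obtained it in general without eigenmodes, by deforming the bath coordinates in the way a change of temperature would. The deformation recovers the entire specific heat of the bath, apart from the share of one collective coordinate that has to serve as a reference position.

The bound can be approached only if the bath is effectively static on the thermal time scale and the particle is light. For Drude damping, these requirements are compatible precisely when the missing mass is large, and (43) gives the rate of approach.

Several questions remain open. We have not determined for which anharmonic potentials negative values actually occur, nor the optimal bound for a prescribed bath and temperature. The logarithmic gap in (43) is unresolved. Finally, the proof uses the positivity of the path weights in (10), and we do not know whether (3) extends to systems that lack this property.
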